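\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{cite}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Finite and non-redundant line bundle embeddings\\[.5ex] for heterotic theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The usual descriptions of Abelian gauge backgrounds of the three tachyon-free heterotic string theories list the same background many times and do not limit the size of the flux. We give a description in which every consistent background on a Calabi--Yau threefold with rational polyhedral K\"ahler cone occurs exactly once and lies in an explicit ellipsoid. The bound follows from flux quantization, the Bianchi identities and the tree-level Donaldson--Uhlenbeck--Yau equations. It holds on the whole K\"ahler cone, with no cutoff near the boundary and no condition on the spectrum. For all such manifolds this proves the finiteness conjectured by Buchbinder, Constantin and Lukas. For any threefold obeying Morrison's cone conjecture it gives finiteness up to automorphisms. For two or more independent line bundles, the exponent in the underlying inequality is optimal among projective threefolds.
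\end{abstract}

\tableofcontents

\section{Introduction}

Sums of line bundles are the most accessible gauge backgrounds of the heterotic $\text{E}_8\times\text{E}_8$, $\text{Spin}(32)/\Z_2$ and $\text{SO}(16)\times\text{SO}(16)$ theories on a smooth Calabi--Yau manifold. They have produced many quasi-realistic models~\cite{BHW,AGLP,ACGLP,GLR}. Groot Nibbelink and Ruehle~\cite{GR} compared three ways of specifying such a background: line bundle vectors, Levi embeddings, and embeddings through a non-Abelian subgroup. They derived the linear maps between these descriptions and discussed how redundant each one is.

Two things are needed to turn this dictionary into a classification. Each background should appear only once, and there should be a known range outside of which no consistent background exists. The first is a matter of group theory. The second is harder, because the Bianchi identities involve indefinite quadratic forms and have infinite families of integral solutions~\cite{GLRV}. Any bound must therefore use the Donaldson--Uhlenbeck--Yau (DUY) equations, which different backgrounds solve at different points of the K\"ahler cone.

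Computer scans saturate when the flux range is increased~\cite{ACGLP}. This led Buchbinder, Constantin and Lukas to conjecture that only finitely many line bundle sums of given rank and index satisfy the anomaly condition and have zero slope somewhere in the K\"ahler cone~\cite[Section 4]{BCL}. They proved this for rank two on the tetra-quadric and gave further arguments specific to that manifold. Their general argument, developed further in~\cite{CLM,CHL}, needs a lower bound on the eigenvalues of the moduli space metric. It therefore excludes a neighborhood of the boundary of the cone and limits the volume. To our knowledge the unrestricted problem has remained open, and recent searches still choose the flux range by hand~\cite{YMS}.

Related finiteness results do not cover this situation. Uniform boundedness of semistable sheaves is known over compact sets of polarizations~\cite{GRT,PRT}, and finiteness of stability walls over a whole rational polyhedral cone is known for surfaces~\cite{LL}. Tadpole and supersymmetry conditions have been combined to bound D-brane configurations on particular geometries~\cite{DT,CHKS}. The theorem of~\cite{BGST} concerns self-dual classes with a fixed tadpole. We take two general ideas from these works: to play tadpole conditions off against supersymmetry conditions, and to use integrality to control the flux near the boundary of moduli space.

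\subsubsection*{Outline and summary of the paper}

Section~\ref{sc:Setup} fixes our notation and the consistency conditions. In Section~\ref{sc:Ordered} we show that the Levi description still contains gauge copies, and we remove them by a sign rule based on standard Weyl group theory. Section~\ref{sc:Bound} contains the main new result, the flux bound~\eqref{Bound}, which does not depend on the K\"ahler moduli. Section~\ref{sc:Class} combines the two into a finite list without repetitions for all three theories. The examples of Section~\ref{sc:Examples} show that large fluxes do occur, that the inequality used in earlier work cannot give finiteness, that automorphisms must be divided out in general, and that our exponent is optimal. Appendix~\ref{sc:App} proves the elementary inequalities that we use.

\section{Heterotic line bundle backgrounds}
\label{sc:Setup}

\subsection{Divisors and the K\"ahler cone}

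Let $X$ be a smooth projective threefold. When we call $X$ Calabi--Yau we include the conditions $h_{10}=h_{20}=0$. We choose an integral basis $D_i$ of divisor classes modulo torsion. A product of three $(1,1)$-classes stands for its integral over $X$, so $\kappa_{ijk}=D_iD_jD_k$. Repeated divisor indices $i,j,k$ and Dynkin indices $a,b$ are summed.

A real $(1,1)$-class is \emph{nef} if it lies in the closure of the K\"ahler cone. We use the following standard facts~\cite{Laz,Voisin}. The product of three nef classes is non-negative. The sum of a nef class and a K\"ahler class is K\"ahler. If $Y\neq0$ is nef and $K$ is K\"ahler, then $YK^2>0$. On a Calabi--Yau threefold one also has $c_2Y\geq0$ for nef $Y$~\cite{Miyaoka}.

Let $\Pi$ be a cone that contains a K\"ahler class and is spanned by finitely many non-zero integral nef classes $P_1,\dots,P_n$, taken on distinct rays. If the nef cone is rational polyhedral, $\Pi$ may be the whole nef cone. The sum of the generators is a K\"ahler class, and we write
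\begin{equation}
\omega=\sum_{u=1}^n P_u\,,\qquad \nu=\omega^3\geq1\,.
\end{equation}

\subsection{Gauge flux and consistency conditions}

As in~\cite{GR}, a background is given by line bundle vectors $V_i\in\mathbb{R}^{16}$. We collect them in a vector-valued class
\begin{equation}
F=D_i\otimes V_i\,,\qquad F^2=(V_i\cdot V_j)\,D_iD_j\,.
\end{equation}
For $(1,1)$-classes $Y$ and $Z$, the product $FYZ$ is then a vector and $F^2Y$ is a number. The \emph{rank} $r$ of $F$ is the dimension of the span of the $V_i$. We disregard torsion in $H^2(X,\Z)$, which adds only finitely many choices of discrete Wilson lines. A background is \emph{consistent} if it meets the following three conditions.

\subsubsection*{Flux quantization}

The $V_i$ lie in a lattice $\Lambda$. Let $\mathbf{R}_N$ be the root lattice of SO($2N$) and $\mathbf{S}_N=\mathbf{R}_N+(\frac12,\dots,\frac12)$. For $\text{E}_8\times\text{E}_8$, $\text{Spin}(32)/\Z_2$ and $\text{SO}(16)\times\text{SO}(16)$ the lattices are, respectively,
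\begin{equation}\label{Lattices}
(\mathbf{R}_8\cup\mathbf{S}_8)\times(\mathbf{R}_8\cup\mathbf{S}_8)\,,\qquad
\mathbf{R}_{16}\cup\mathbf{S}_{16}\,,\qquad
(\mathbf{R}_8\times\mathbf{R}_8)\cup(\mathbf{S}_8\times\mathbf{S}_8)\,.
\end{equation}
All three are integral, meaning that inner products of lattice vectors are integers.

\subsubsection*{Bianchi identities}

The five-brane charges are $N_i=(F^2+2c_2)D_i$. Five-branes must wrap effective curves, and in the non-supersymmetric theory one takes them to be absent. In either case
\begin{equation}\label{BI}
-F^2Y\leq 2\,c_2Y\qquad\text{for all nef } Y\,.
\end{equation}
We impose only~\eqref{BI}. Stronger requirements, such as $N_i=0$, select a subset of our backgrounds.

\subsubsection*{DUY equations}

At tree level there must be a K\"ahler class $J$ with
\begin{equation}\label{DUY}
FJ^2=2\,\text{Vol}(D_i)\,V_i=0\,.
\end{equation}
This is a non-trivial linear relation among the $V_i$, so $r\leq\min(16,h_{11}-1)$.

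\section{Line bundles with ordered Levi embedding}
\label{sc:Ordered}

Two backgrounds are \emph{equivalent} if one element of the Weyl group of the ten-dimensional gauge group maps all $V_i$ of the first to those of the second. In the theories with two gauge factors we also allow the factors to be exchanged.

We fix simple roots $\alpha_a$, $a=1,\dots,16$, with Cartan matrix $A$. The translation between line bundle vectors and Levi labels found in~\cite{GR} reads
\begin{equation}\label{Labels}
\ell_i^a=V_i\cdot\alpha_a\,,\qquad V_i=\ell_i^a\,(A^{-1})_{ab}\,\alpha_b\,.
\end{equation}
We keep all sixteen nodes, so that each node carries a line bundle $\ell^a=(\ell^a_1,\dots,\ell^a_{h_{11}})$, possibly trivial.

\subsubsection*{Flux quantization}

For $\text{E}_8\times\text{E}_8$, the condition $V_i\in\Lambda$ says that all $\ell^a_i$ are integers. For SO($2N$) we take $\alpha_a=e_a-e_{a+1}$ for $a<N$ and $\alpha_N=e_{N-1}+e_N$. For $N=8,16$ the vector $\frac12\sum_{a\text{ odd}}\alpha_a$ lies in $\mathbf{S}_N$, and $\frac12(\alpha_{N-1}+\alpha_N)$ is a vector weight. The dual of $\Lambda$ is generated by the roots, one such spinor weight for each factor and, in the non-supersymmetric theory, a weight of the $(\mathbf{16};\mathbf{16})$. Hence in the other two theories the labels are integers such that, for every $i$,
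\begin{equation}\label{Parity}
\begin{array}{ll}
\text{Spin}(32)/\Z_2: & \sum_{a\text{ odd}}\ell_i^a\ \text{ is even}\,,\\[1ex]
\text{SO}(16)\times\text{SO}(16): & \sum_{a\text{ odd}}\ell_i^{\prime a}\,,\quad \sum_{a\text{ odd}}\ell_i^{\prime\prime a}\,,\quad
\ell_i^{\prime7}+\ell_i^{\prime8}+\ell_i^{\prime\prime7}+\ell_i^{\prime\prime8}\ \text{ are even}\,.
\end{array}
\end{equation}
Primes and double primes refer to the two gauge factors.

\subsubsection*{The sign rule}

We call $\ell$ \emph{ordered} if the first non-zero entry of every non-zero $\ell^a$ is positive. \emph{Every Weyl orbit of backgrounds contains exactly one background with ordered labels.}

To see this, put $V(\delta)=V_1+\delta V_2+\delta^2V_3+\dots$. The labels are ordered precisely when $V(\delta)\cdot\alpha_a\geq0$ for all $a$ and all sufficiently small $\delta>0$. Each Weyl orbit of vectors meets the closed fundamental chamber in exactly one point~\cite[Section 1.12]{Humphreys}. For small $\delta>0$ the sign of $V(\delta)\cdot\alpha$ is independent of $\delta$ for every root $\alpha$. A single Weyl element therefore moves $V(\delta)$ into the chamber for all small $\delta$, which proves existence. If both $V_i$ and $wV_i$ have ordered labels, then $wV(\delta)=V(\delta)$ for all small $\delta$. Comparing coefficients gives $wV_i=V_i$, which proves uniqueness.

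Exchanging two gauge factors interchanges the ordered matrices $\ell'$ and $\ell''$. From now on we include in the word ``ordered'' the requirement that $\ell'\geq\ell''$ lexicographically. Ordered labels then correspond one-to-one to equivalence classes.

\subsubsection*{Unbroken gauge group}

A positive root $n_a\alpha_a$ is unbroken if $n_a\ell^a=0$. For ordered labels no cancellation can occur in this sum. The Dynkin diagram of the unbroken non-Abelian group thus consists exactly of the nodes with $\ell^a=0$, and no genericity assumption is needed.

\subsubsection*{Redundancies}

The Levi description was regarded as free of redundancies in~\cite{GR}. Its components are indeed linearly independent, but different labels can be gauge equivalent. Consider a background that breaks $\text{E}_8$ to $\text{SU}(5)\times\text{U}(1)^4$. The $\text{E}_8$ diagram has six $\text{A}_4$ subdiagrams, all Weyl conjugate. For each of them the normalizer of $W(\text{A}_4)$, divided by $W(\text{A}_4)$, is $S_5\times\Z_2$~\cite{Howlett}. The stabilizer of the background is generated by the reflections in the unbroken roots~\cite[Section 1.12]{Humphreys}, so this quotient acts freely. The background therefore has $6\cdot240=1440$ Levi presentations, of which the sign rule keeps one.

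\section{Bounding the Abelian gauge flux}
\label{sc:Bound}

\subsection{Statement of the bound}

In this section $X$ is any smooth projective threefold and $\Lambda$ is any positive definite integral lattice.

\medskip\noindent
\textbf{Flux bound.} \emph{Let $F=D_i\otimes V_i$ with $V_i\in\Lambda$ have rank $r\geq1$. Suppose that $FJ^2=0$ for some K\"ahler class $J\in\Pi$, and that $-F^2P_u\leq\tau_u$ for numbers $\tau_u\geq0$, $u=1,\dots,n$. Put $\tau=\max(1,\sum_u\tau_u)$. Then}
\begin{equation}\label{Bound}
|F\omega^2|\leq5\,r\,\nu^2\,\beta^{\,r+2}\,,\qquad \beta=3\,\nu^2\sqrt{\tau}\,.
\end{equation}

The difficult limit is one in which $J$ runs off along a generator $P$ with $P^2=0$, such as the fiber class of a K3 fibration. The flux along $P$ then enters $F^2$ only linearly. We split off this flux, bound the remainder with the Hodge index theorem, and finally trap the flux along $P$ in a cone spanned by short lattice vectors.

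\subsubsection*{Tools}

The following four statements are proved in Appendix~\ref{sc:App}. In the first three, $S,Y,Z$ are nef classes and $\Phi$ is any real vector-valued $(1,1)$-class.
\begin{itemize}
\item[(H1)] If $SZ^2>0$, then $\Phi^2S\leq|\Phi SZ|^2/(SZ^2)$.
\item[(H2)] If $SZ^2>0$ and $-\Phi^2S\leq\sigma$ with $\sigma\geq0$, then
\[
|\Phi SY|\leq (SZY)\left(\frac{2\,|\Phi SZ|}{SZ^2}+\sqrt{\frac{\sigma}{SZ^2}}\right).
\]
\item[(H3)] If $SYZ=0$ and the four-form class $SZ$ is non-zero, then $SY$ is a multiple of $SZ$.
\item[(L)] Let finitely many vectors $w_u$ span a space of dimension at most $d$, with $|w_u|\leq\beta$. Suppose that any linearly independent subset spans a parallelepiped of volume at least $\delta>0$. If $-m$ is a non-negative combination of the $w_u$ and $-m\cdot w_u\leq\gamma$ for all $u$, with $\gamma\geq0$, then $|m|\leq d\,\gamma\,\beta^{d-1}/\delta$.
\end{itemize}
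For $w_u\in\Lambda$ we may take $\delta=1$, because Gram determinants are integers.

We say that $Y=\sum_uy_uP_u$ lies \emph{in the box} if $0\leq y_u\leq1$ for all $u$. Such a class obeys $-F^2Y\leq\tau$, and a product of three such classes lies between $0$ and $\nu$.

\subsection{Splitting off the largest K\"ahler modulus}

Write $J=\sum_ut_uP_u$, numbered so that $t_1\geq t_2\geq\dots\geq0$, and put $P=P_1$. Define
\begin{equation}
(Q,s)=(P_1,t_1)\quad\text{if }P^2\neq0\,,\qquad (Q,s)=(P_2,t_2)\quad\text{if }P^2=0\,.
\end{equation}
In the second case $t_2>0$ because $J^3>0$.

In both cases $PQ\neq0$. For in the second case $PQ=0$ and (H3) with $S=\omega$ would make $\omega Q$ a multiple of $\omega P$, and by the hard Lefschetz theorem $P$ and $Q$ would span the same ray. Moreover $PQZ>0$ for every K\"ahler class $Z$. Otherwise (H3) gives $PQ=\lambda PZ$, and multiplying by $Z$ yields $\lambda=0$.

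We now set
\begin{equation}
K=\sum_ug_uP_u\,,\qquad g_1=1\,,\qquad g_u=t_u/s\quad(u\geq2)\,,
\end{equation}
so that $J=(t_1-s)P+sK$. The class $K$ lies in the box, and both $P$ and $Q$ have coefficient one in it. It is K\"ahler because $K-J/t_1$ is nef. Define
\begin{equation}
w_u=FPP_u\in\Lambda\,,\qquad x=FPQ\in\Lambda\,,\qquad m=\frac{FK^2}{PK^2}\,,\qquad F_0=F-P\otimes m\,.
\end{equation}
The vector $x$ is one of the $w_u$. All these vectors lie in the span of the $V_i$, and $F_0K^2=0$.

If $t_1=s$, then $J=sK$ and $m=0$. If $t_1>s$, then $P^2=0$ and the DUY equation reads $2(t_1-s)FPK+sFK^2=0$. In both cases
\begin{equation}\label{Cone}
-m=\theta\,FPK=\theta\sum_ug_uw_u\qquad\text{for some }\theta\geq0\,.
\end{equation}
Since either $m$ or $P^2$ vanishes, we also have
\begin{equation}\label{Fzero}
F_0P=FP\,,\qquad -F_0^2Y=-F^2Y+2\,m\cdot(FPY)\,.
\end{equation}
Taking $Y=K$ and using (H1) with $S=Z=K$ gives
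\begin{equation}\label{Energy}
0\leq-F_0^2K\leq\tau-2\,|m|\,|FPK|\,.
\end{equation}
Then (H2) with $S=Z=K$ shows that, for all nef $Y$,
\begin{equation}\label{FKY}
|F_0KY|\leq (K^2Y)\sqrt{\tau/K^3}\,.
\end{equation}
Finally we use the individual Bianchi inequalities. By~\eqref{Fzero} with $Y=P_u$, then (H1) with $S=P_u$ and $Z=K$, and then~\eqref{FKY},
\begin{equation}\label{OneSided}
-2\,m\cdot w_u\;\leq\;\tau_u+\frac{|F_0KP_u|^2}{K^2P_u}\;\leq\;\gamma_u:=\tau_u+\tau\,\frac{K^2P_u}{K^3}\,.
\end{equation}

\subsection{The remaining hierarchy}

The volume $K^3$ can still be arbitrarily small. To measure this, let
\begin{equation}
I=\{u:PQP_u>0\}\,,\qquad \eps=\max_{u\in I}g_u\,.
\end{equation}
Since $PQK>0$, we have $0<\eps\leq1$. The numbers $PQP_u$ are integers, so
\begin{equation}\label{Sizes}
\eps\leq PQK\leq PK^2\leq K^3\,,\qquad PQK\leq\eps\,\nu\,.
\end{equation}
Equation~\eqref{FKY} with $Y=P$ gives
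\begin{equation}\label{FPK}
|FPK|^2\leq\tau\,PK^2\,.
\end{equation}
Hence (H2) with $\Phi=F$, $S=P$ and $Z=K$ yields $|w_u|\leq3\,(PKP_u)\sqrt{\tau/(PK^2)}$. Together with~\eqref{Sizes} this implies
\begin{equation}\label{wx}
|w_u|\leq3\,\nu\sqrt{\tau/\eps}\,,\qquad |x|^2\leq9\,\nu\,\tau\,\eps\,.
\end{equation}
As $x$ is a lattice vector, $\eps$ can be very small only if $x=0$.

For the rest of this subsection assume $\eps<1$. Then the indices of $P$ and $Q$ are not in $I$. We split
\begin{equation}
K=K_0+\eps K_1\,,\qquad K_0=\sum_{u\notin I}g_uP_u\,,\qquad K_1=\sum_{u\in I}\frac{g_u}{\eps}\,P_u\,.
\end{equation}
The class $K_0+K_1$ lies in the box, and $K_0^2K_1\geq PQK_1\geq1$. We claim that
\begin{equation}\label{Prop}
P_uP_v\ \text{ is a multiple of }\ PQ\qquad\text{for all }u,v\notin I\,.
\end{equation}
Indeed, (H3) with $S=P$ and with $S=Q$ shows that $P_u(P+Q)$ is a multiple of $PQ$. This multiple is non-zero. Otherwise (H3) with $S=\omega$ would give $\omega P_u=\lambda\,\omega(P+Q)$. Multiplying by $P+Q$ and using $\omega(P+Q)^2>0$ would force $\lambda=0$, contradicting $\omega^2P_u>0$. Now $P_u(P+Q)P_v=0$ because $v\notin I$, and (H3) with $S=P_u$, $Y=P_v$, $Z=P+Q$ proves~\eqref{Prop}.

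Let $\perp$ denote the orthogonal projection of vectors onto $x^\perp$, which is the identity if $x=0$. Then $F^\perp PQ=0$, and~\eqref{Prop} gives
\begin{equation}\label{Perp1}
F^\perp PK_0=0\,,\qquad F^\perp PK=\eps\,F^\perp PK_1\,.
\end{equation}
By (H1) and~\eqref{FPK}, the component of $F$ along $x$ contributes at most $\tau$ to $F^2P$. Hence $-(F^\perp)^2P\leq2\tau$. We apply (H2) with $S=P$ and $Z=Q+K_1$, which lies in the box and has $PZ^2\geq2$. The result is
\begin{equation}\label{Perp2}
|w_u^\perp|\leq\nu\left(|F^\perp PK_1|+\sqrt\tau\right).
\end{equation}

\subsection{Bounding the flux along the leading generator}

We now show, by distinguishing three cases, that
\begin{equation}\label{Goal}
|F_0K\omega|\leq\beta^2\,,\qquad |m|\leq r\,\beta^{\,r+2}\,.
\end{equation}

\subsubsection*{Case 1: $\eps=1$}

Here $K^3\geq1$. Equations~\eqref{FKY}, \eqref{wx} and~\eqref{OneSided} give $|F_0K\omega|\leq\nu\sqrt\tau$, $|w_u|\leq\beta$ and $-m\cdot w_u\leq\nu\tau\leq\beta^2$. By~\eqref{Cone} we can apply (L), and we find $|m|\leq r\beta^{r+1}$.

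\subsubsection*{Case 2: $\eps<1$ and $x=0$}

By~\eqref{Prop} we have $w_u=0$ for $u\notin I$, as well as $FK_0^2=0$ and $PK_0^2=0$. Hence $F_0K_0^2=0$. Dividing $F_0K^2=0$ by $\eps$ leaves
\begin{equation}
F_0K_1Z=0\,,\qquad Z=2K_0+\eps K_1\,.
\end{equation}
From~\eqref{Cone} and~\eqref{Perp1} we get $m\cdot(FPK_0)=0$ and $m\cdot(FPK_1)\leq0$. So~\eqref{Fzero} gives $-F_0^2K_0\leq\tau$ and $-F_0^2K_1\leq\tau$.

Let $Y$ lie in the box. We first apply (H2) with $S=K_1$ and the class $Z$ above, for which $K_1Z^2\geq4$ and $K_1ZY\leq2\nu$. We then apply it with $S=K_0$ and $Z$ replaced by $K_0+K_1$, for which $K_0(K_0+K_1)^2\geq2$. This gives
\begin{equation}
|F_0K_1Y|\leq\nu\sqrt\tau\,,\qquad
|F_0K_0Y|\leq\nu\left(|F_0K_1K_0|+\sqrt{\tau}\right)\leq2\,\nu^2\sqrt\tau\,.
\end{equation}
Therefore $|F_0KY|\leq\beta$, however small $\eps$ is.

Since $FPK_1=F_0K_1P$, equation~\eqref{Perp2} gives $|w_u|\leq\beta$. For $u\in I$ we have $K^2P_u\geq PQP_u\geq1$, so the first inequality in~\eqref{OneSided} yields $-m\cdot w_u\leq\frac12(\tau+\beta^2)\leq\beta^2$. For $u\notin I$ this holds trivially. Again (L) gives $|m|\leq r\beta^{r+1}$.

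\subsubsection*{Case 3: $\eps<1$ and $x\neq0$}

Now $|x|\geq1$. From~\eqref{wx}, \eqref{FKY} and~\eqref{Sizes} we obtain
\begin{equation}\label{Case3}
\frac1\eps\leq\frac{9\,\nu\tau}{|x|^2}\,,\qquad |w_u|\leq\frac{9\,\nu^{3/2}\tau}{|x|}\,,\qquad |F_0K\omega|\leq3\,\nu^{3/2}\tau\leq\beta^2\,.
\end{equation}

We first bound the component of $m$ along $x$. By~\eqref{OneSided}, the numbers $\gamma_u$ and $\gamma_u+2m\cdot w_u$ are non-negative. Using~\eqref{Cone} and $\sum_ug_uK^2P_u=K^3$, we find
\begin{equation}
\sum_ug_u\left(\gamma_u+2\,m\cdot w_u\right)\leq\sum_ug_u\gamma_u\leq2\tau\,.
\end{equation}
For the index with $P_u=Q$ we have $g_u=1$ and $w_u=x$. Both $\gamma_u$ and $\gamma_u+2m\cdot x$ then lie in $[0,2\tau]$, so $|m\cdot x|\leq\tau$.

If $|m|\leq\sqrt\tau/\eps$, then $|m|\leq9\nu\tau^{3/2}\leq\beta^3$ and we are done. Otherwise~\eqref{Perp1} and~\eqref{Energy} give
\begin{equation}
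|F^\perp PK_1|\leq\frac{|FPK|}{\eps}\leq\frac{\tau}{2\,\eps\,|m|}\leq\frac{\sqrt\tau}{2}\,,
\end{equation}
so that $|w_u^\perp|\leq\beta$ by~\eqref{Perp2}. Furthermore, by~\eqref{OneSided}, \eqref{Sizes} and~\eqref{Case3},
\begin{equation}
-m^\perp\cdot w_u^\perp=-m\cdot w_u+\frac{(m\cdot x)(x\cdot w_u)}{|x|^2}
\leq\frac{\nu\tau}{\eps}+\frac{\tau\,|w_u|}{|x|}\leq\frac{18\,\nu^2\tau^2}{|x|^2}\leq\frac{\beta^4}{|x|^2}\,.
\end{equation}
The $w_u^\perp$ span a space of dimension at most $r-1$, and $-m^\perp$ is a non-negative combination of them. The volume spanned by linearly independent $w_u^\perp$ is $1/|x|$ times the volume spanned by $x$ and the corresponding $w_u$. It is therefore at least $1/|x|$. Thus (L) gives $|m^\perp|\leq(r-1)\beta^{r+2}$. Adding the component along $x$, whose length is at most $\tau$, proves~\eqref{Goal}.

\subsubsection*{Completing the proof}

By~\eqref{Goal} we have $|FK\omega|\leq\beta^2+\nu r\beta^{r+2}$. We apply (H2) once more, with $\Phi=F$, $S=Y=\omega$ and $Z=K$. Since $\omega K^2\geq\omega PQ\geq1$, we obtain
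\begin{equation}
|F\omega^2|\leq\nu\left(2\beta^2+2\,\nu r\beta^{r+2}+\sqrt\tau\right)\leq5\,r\,\nu^2\beta^{\,r+2}\,.
\end{equation}
This is~\eqref{Bound}.

\section{Classifying line bundle backgrounds}
\label{sc:Class}

Let $X$ be Calabi--Yau. By~\eqref{BI} we may take $\tau_u=2c_2P_u$, so that $\tau=\max(1,2c_2\omega)$. The matrix
\begin{equation}
M_{ij}=\frac2\nu\,(D_i\omega^2)(D_j\omega^2)-D_iD_j\omega
\end{equation}
is positive definite by the Hodge index theorem, and
\begin{equation}
M_{ij}\,V_i\cdot V_j=\frac2\nu\,|F\omega^2|^2-F^2\omega\leq\frac2\nu\,|F\omega^2|^2+\tau\,.
\end{equation}
Inserting~\eqref{Bound} and~\eqref{Labels} and using Section~\ref{sc:Ordered}, we arrive at the following result.

\medskip\noindent
\textbf{Classification.} \emph{In each of the three heterotic theories, the equivalence classes of backgrounds that are consistent for some K\"ahler class $J\in\Pi$ correspond one-to-one to the ordered integer matrices $\ell$ that satisfy the applicable parity conditions~\eqref{Parity}, the Bianchi inequalities~\eqref{BI}, and the DUY equation~\eqref{DUY} for such a $J$. Every such matrix obeys}
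\begin{equation}\label{Ellipsoid}
M_{ij}\,(A^{-1})_{ab}\,\ell_i^a\,\ell_j^b\;\leq\;51\,r^2\,\nu^3\left(9\,\nu^4\tau\right)^{r+2},\qquad r\leq\min(16,h_{11}-1)\,.
\end{equation}
\emph{In particular, there are only finitely many.}

\subsubsection*{Rational polyhedral K\"ahler cones}

If the nef cone is rational polyhedral, we take it as $\Pi$, and the list contains all consistent backgrounds on $X$. This covers every complete intersection whose K\"ahler cone descends from its ambient product of projective spaces. For each of the finitely many matrices in~\eqref{Ellipsoid}, the DUY condition is a system of polynomial equations and inequalities in the $t_u$, whose solvability is decidable~\cite{Tarski}. The list can therefore be produced by a terminating procedure.

A sum $\mathcal{V}=L_1\oplus\dots\oplus L_N$ with $c_1(\mathcal{V})=0$ corresponds to $\Lambda=\Z^N$ and $F=(c_1(L_1),\dots,c_1(L_N))$, with $-F^2=2c_2(\mathcal{V})$. The flux bound thus proves the conjecture of~\cite{BCL} on all these manifolds and for every $N$, even without fixing the index. It also shows that the number of chiral families is bounded without the restrictions on the moduli imposed in~\cite{CLM}.

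\subsubsection*{General K\"ahler cones}

Morrison's cone conjecture~\cite{Morrison} implies that there is a rational polyhedral cone $\Pi$ of nef classes whose images under $\text{Aut}(X)$ cover the K\"ahler cone. It is proved, for example, for the generic Schoen manifold~\cite{GM}; see~\cite{LSX} for a recent account. Automorphisms preserve the consistency conditions and the chiral spectrum, and they can be used to move $J$ into $\Pi$. So whenever such a cone exists, $X$ carries finitely many consistent backgrounds up to automorphisms, and finitely many chiral spectra.

\subsubsection*{Applicability}

For a general Calabi--Yau threefold, our result is unconditional on each rational polyhedral subcone, while the statement for the whole cone depends on the cone conjecture. We do not treat loop corrections to the DUY equations~\cite{BHW}, non-Abelian hidden bundles or anti-five-branes. We have not optimized the constants in~\eqref{Ellipsoid}, and they are far too large for a direct scan.

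\section{Examples}
\label{sc:Examples}

\subsection{Example: Large flux without five-branes on the tetra-quadric}

The tetra-quadric has $h_{11}=4$ and $c_2D_i=24$. Its intersection numbers are $\kappa_{ijk}=2$ for distinct indices and zero otherwise, and $J=t_iD_i$ is K\"ahler when all $t_i>0$~\cite{BCL}. Consider
\begin{equation}
\begin{array}{ll}
V_1=(20,17,5,0^{13})\,,\qquad & V_2=(0,1,-3,0^{13})\,,\\[.5ex]
V_3=(1,-2,1,0^{13})\,, & V_4=(-1,0,3,0^{13})\,.
\end{array}
\end{equation}
These vectors lie in all three lattices~\eqref{Lattices}. Their inner products are
\begin{equation}
V_1\cdot V_2=V_3\cdot V_4=2\,,\quad V_1\cdot V_3=V_2\cdot V_4=-9\,,\quad V_1\cdot V_4=V_2\cdot V_3=-5\,,
\end{equation}
so $N_i=4\,(2-9-5)+48=0$ for all $i$. They also satisfy $V_1+99V_2+58V_3+78V_4=0$. The DUY equation therefore holds if the divisor volumes are proportional to $(1,99,58,78)$.

To find such a K\"ahler class, put $T=\sum_jt_j$ and $d_j=t_j(T-t_j)$, with no sum. Then $\text{Vol}(D_i)=\sum_jd_j-2d_i$, so it suffices to arrange $d=(117,19,60,40)$. For $T\geq\sqrt{468}$ let $t_2,t_3,t_4$ be the smaller roots of their quadratic equations, which are positive, and set $t_1=T-t_2-t_3-t_4$. The product $t_1(T-t_1)$ is at most $T^2/4=117$ at $T=\sqrt{468}$, and it tends to $19+60+40=119$ as $T\to\infty$. It thus equals $117$ for some $T$, and there $t_1>0$.

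The background is hence consistent in all three theories. For $\text{Spin}(32)/\Z_2$ its non-zero ordered labels are
\begin{equation}
\ell^1=(3,-1,3,-1)\,,\qquad \ell^2=(12,4,-3,-3)\,,\qquad \ell^3=(5,-3,1,3)\,,
\end{equation}
and the unbroken non-Abelian group is SO(26). In $\text{E}_8$ it is the $\text{S}(\text{U}(1)^4)$ bundle
\begin{equation}
\cO(21,-1,0,1)\oplus\cO(-1,1,1,-2)\oplus\cO(-4,2,-2,-1)\oplus\cO(-16,-2,1,2)\,.
\end{equation}
The phenomenologically viable models of~\cite{BCL} have entries of modulus at most $10$. We see that consistency alone does not enforce that range.

\subsection{Example: The contracted Bianchi identity is not enough}

The general arguments of~\cite{BCL,CLM} use~\eqref{BI} only for $Y=J$. On the tetra-quadric, take a root $\alpha$, an integer $k\geq1$ and
\begin{equation}
F=(kD_1+D_2-D_3)\otimes\alpha\,,\qquad J=(5k-1)D_1+2D_2+D_3+D_4\,.
\end{equation}
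Then $FJ^2=0$ and $-F^2D_i=(8,8k,-8k,8)$. Hence $-F^2J=48k$ is smaller than $2c_2J=48(5k+3)$ for every $k$, and the contracted inequality admits an infinite family. The separate inequality for $D_2$ restricts it to $k\leq6$.

\subsection{Example: An infinite orbit on the Schoen manifold}

Let $X=B_1\times_{\mathbb{P}^1}B_2$ be the fiber product of two generic rational elliptic surfaces, with projections $\pi_1,\pi_2$ and fiber curves $C_1,C_2$ of these projections. Then $c_2=12(C_1+C_2)$~\cite{DOPW}. View each surface as $\mathbb{P}^2$ blown up in nine points, with line class $h$, exceptional sections $E_1,\dots,E_9$ and fiber class $f$. The class $h+f$ is ample.

On $B_1$ the class $L=E_1-E_2$ is orthogonal to $h$ and $f$. For a root $\alpha$, the flux $F=\pi_1^*L\otimes\alpha$ therefore solves the DUY equation at $J=\pi_1^*(h+f)+\pi_2^*(h+f)$. The class $F^2+2c_2=20C_1+24C_2$ is effective, so this background is consistent in the two supersymmetric theories.

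The fiberwise translation of $B_1$ that takes $E_2$ to $E_3$ lifts to $X$. It acts trivially on degree-zero classes of the generic fiber, and all fibers are irreducible. So it maps $L$ to $L+\lambda f$, and $(L+\lambda f)\cdot E_3=L\cdot E_2=1$ gives $\lambda=1$. All the fluxes $\pi_1^*(L+kf)\otimes\alpha$ with $k\in\Z$ are thus consistent, with the same five-brane class and chiral spectrum. The quotient by automorphisms in Section~\ref{sc:Class} cannot be omitted.

\subsection{Example: Optimality of the exponent}

For a fixed geometry, the bound~\eqref{Bound} grows as $\tau^{1+r/2}$. We show that for every $r\geq2$ this growth is attained on a projective threefold. The threefold is not Calabi--Yau, and $\tau$ is treated as a free parameter.

Let $\Sigma$ be $\mathbb{P}^1\times\mathbb{P}^1$ blown up in $r-2$ distinct points, with rulings $f_1,f_2$ and exceptional curves $E_3,\dots,E_r$. The classes $Y_1=f_1$, $Y_2=f_2$ and $Y_u=f_1+f_2-E_u$ for $u\geq3$ are nef. On $X=\mathbb{P}^1\times\Sigma$ their pullbacks and $P=[\text{pt}\times\Sigma]$ form a basis of $H^2$, so all positive combinations are K\"ahler. We take them as the generators of $\Pi$.

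Let $\Lambda=\Z^r$ with standard basis $e_u$. For an integer $k\geq1$ put
\begin{equation}
w_1=e_1\,,\qquad w_2=e_2-k^2e_1\,,\qquad w_u=e_u-k\,e_{u-1}-k^2e_1\quad(u\geq3)\,.
\end{equation}
Define $m\in\Lambda$ by $m\cdot w_1=-k^2$ and $m\cdot w_u=0$ for $u\geq2$. Its components are $m_1=-k^2$, $m_2=-k^4$ and $m_u=k\,m_{u-1}-k^4$. They are all negative, and $|m|\geq k^{r+2}$. The flux
\begin{equation}
F=P\otimes m+f_1\otimes w_2+f_2\otimes w_1-\sum_{u\geq3}E_u\otimes(w_1+w_2-w_u)
\end{equation}
has rank $r$ and satisfies
\begin{equation}
FPY_u=w_u\,,\qquad -F^2Y_u=2k^2\delta_{u1}\,,\qquad -F^2P\leq2k^2+(r-2)(k+3)^2\,.
\end{equation}
So we can take $\tau=O(k^2)$.

Solving $-m=\sum_u\lambda_uw_u$ from the last component backwards shows that all $\lambda_u$ are positive. Put $Y=\sum_u\lambda_uY_u$ and $J=tP+Y$. Then $FJ^2=(PY^2-2t)\,m$, which vanishes for $t=\frac12PY^2>0$. All hypotheses of the flux bound hold, while
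\begin{equation}
|F\omega^2|=\Big|(P\omega^2)\,m+2\sum_uw_u\Big|\geq k^{r+2}-O(k^2)\,.
\end{equation}
The power of $\tau$ in~\eqref{Bound} therefore cannot be lowered.

\appendix

\section{Some elements of Hodge theory and lattice geometry}
\label{sc:App}

\subsection{Consequences of the Hodge index theorem}

For a K\"ahler class $S$, the form $(Y,Z)\mapsto SYZ$ on real $(1,1)$-classes has signature $(1,h_{11}-1)$~\cite{Voisin}. For nef $S$ it has at most one positive eigenvalue, by continuity. If $SZ^2>0$, it is then negative semidefinite on the orthogonal complement of $Z$. We decompose
\begin{equation}
\Phi=Z\otimes\phi+\Phi'\,,\qquad Y=yZ+Y'\,,\qquad \phi=\frac{\Phi SZ}{SZ^2}\,,\qquad y=\frac{SZY}{SZ^2}\geq0\,,
\end{equation}
so that $Y'$ and all components of $\Phi'$ lie in this complement.

Since $\Phi^2S=|\phi|^2SZ^2+\Phi'^2S$ and $\Phi'^2S\leq0$, statement (H1) follows.

For (H2), note that $-\Phi'^2S\leq|\phi|^2SZ^2+\sigma$, and that $-SY'^2\leq y^2SZ^2$ because $SY^2\geq0$. The Cauchy--Schwarz inequality, applied to each component of $\Phi'$, gives
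\begin{equation}
|\Phi'SY'|\leq y\sqrt{SZ^2}\,\sqrt{|\phi|^2SZ^2+\sigma}\leq y\,|\phi|\,SZ^2+y\sqrt{\sigma\,SZ^2}\,.
\end{equation}
Inserting this in $\Phi SY=y\,(SZ^2)\,\phi+\Phi'SY'$ proves (H2).

In (H3) we have $S\neq0$, so $S\omega^2>0$ and the form has exactly one positive eigenvalue. By Poincar\'e duality its kernel consists of the classes whose product with $S$ vanishes. Modulo this kernel the form is Lorentzian, $Y$ and $Z$ have non-negative square, and $Z$ is non-zero. Two orthogonal vectors of non-negative square in a Lorentzian space are linearly dependent. Hence $Y-\lambda Z$ lies in the kernel for some $\lambda$, which is (H3).

\subsection{Vectors trapped in a cone}

To prove (L) we may assume $m\neq0$. By Carath\'eodory's theorem, $-m=\sum_u\lambda_uw_u$ with $\lambda_u\geq0$, where the sum runs over $d'\leq d$ linearly independent vectors. Cramer's rule in their span and Hadamard's inequality give $\lambda_u\leq|m|\,\beta^{d'-1}/\delta$. Since $\beta\geq1$,
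\begin{equation}
|m|^2=\sum_u\lambda_u\,(-m\cdot w_u)\leq d\,\gamma\,|m|\,\beta^{d-1}/\delta\,,
\end{equation}
and (L) follows.

\end{document}
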